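\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\tp}{\mathsf{type}}
\newcommand{\dpp}{\mathsf{dp}}
\newcommand{\cmso}{\ensuremath{\mathsf{CMSO}_2}}
\newcommand{\logic}{\ensuremath{\mathsf{CMSO}_2/\mathsf{tw}+\mathsf{dp}}}
\newcommand{\MWIS}{\textsc{MWIS}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Finding large induced subgraphs excluding a topological minor\\ in graphs of small tree-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that an $n$-vertex graph is given with a tree decomposition in which no bag contains more than $k$ independent vertices. Lokshtanov, Pilipczuk, and Rz\k{a}\.zewski [arXiv 2026] showed that a maximum-weight induced subgraph of constant treewidth with a prescribed \cmso{} property can then be found in time $n^{\Oh(k)}$. For growing $k$, the bound on the treewidth rules out many sparse solutions, such as planar or cubic ones.

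We obtain the same running time when the solution is only required to exclude a fixed topological minor. The property may be any sentence of the logic \logic, which coincides with \cmso{} on graphs of bounded treewidth. Unless \textsf{NP} has quasipolynomial-time algorithms, the result extends neither to all of \cmso{} for planar solutions, nor to solutions from classes of bounded expansion.

The main ingredient is that, for this logic, a graph that excludes a topological minor and has $\ell$ boundary vertices has an annotated representative of size $\Oh(\ell)$. It also yields running time $2^{\Oh(\tw\log\tw)}n$ for all these problems, including the problem of hitting any finite family of topological minors.
\end{abstract}

\section{Introduction}

Dynamic programming over a tree decomposition is efficient when every partial solution has a short summary. By Courcelle's theorem~\cite{Cou}, such summaries exist for all properties expressible in \cmso, provided that the bags have constant size. If the task is to find a sparse induced subgraph, the bags need not be small. It suffices that they contain no large independent set, because the solution then meets each of them in few vertices. The resulting parameter, the \emph{tree-independence number}, is due to Yolov~\cite{Yol} and, independently, to Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}.

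Lima et al.~\cite{Lima} proved a meta-theorem for graphs in which this parameter is constant. Lokshtanov, Pilipczuk, and Rz\k{a}\.zewski obtained a running time that remains useful when the parameter grows with the graph.

\begin{theorem}[Lokshtanov et al.~\cite{LPR}]\label{thm:old}
Fix an integer $t$ and a \cmso{} sentence $\psi$. Given a vertex-weighted $n$-vertex graph $G$ and a tree decomposition of $G$ with independence number at most $k$ and $n^{\Oh(1)}$ nodes, a heaviest set $F$ with $\tw(G[F])<t$ and $G[F]\models\psi$ can be found in time $n^{\Oh(k)}$.
\end{theorem}

Related results enlarge the class of inputs. Bodlaender, Fomin, and Korhonen~\cite{BFK} treat bounded induced matching treewidth in polynomial time, and Nikabadi and Rz\k{a}\.zewski~\cite{NR} treat still more general classes in quasipolynomial time. In this paper we enlarge the class of \emph{solutions}.

For constant $k$, the condition on $\tw(G[F])$ costs nothing, as every $c$-colorable induced subgraph has treewidth below $ck$. For growing $k$ it is a real restriction. A planar or cubic solution may have treewidth of order $k$, and Theorem~\ref{thm:old} does not apply. We ask only that $G[F]$ contain no subdivision of $K_t$. This covers all proper minor-closed classes and all classes of bounded degree.

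For such solutions, full \cmso{} is too expressive (Theorem~\ref{thm:lower}). We use a logic of Sau, Stamoulis, and Thilikos~\cite{SST}, in a version with edge variables. For $X\subseteq V(G)$, let $\tw(G,X)$ be the largest treewidth of a minor of $G$ that has a model in which every branch set meets $X$. For a set of edges, first subdivide each edge of $G$ and identify it with the new vertex. The logic \logic{} differs from \cmso{} in two ways:
\begin{itemize}
\item each set quantifier carries a constant $w$ and ranges over the sets $X$ with $\tw(G,X)\le w$; and
\item there are atoms $\dpp(x_1,y_1,\dots,x_r,y_r)$, stating that the pairs $x_i,y_i$ can be joined by vertex-disjoint paths.
\end{itemize}
Call a sentence \emph{admissible} if it has the form $\exists Y_1\dots\exists Y_m\,\varphi$, where the $Y_j$ range over \emph{arbitrary} sets of vertices or edges, and $\varphi$ is a formula of \logic{} that uses them only in membership atoms. We study the following problem.

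\begin{quote}
\textbf{$(K_t,\psi)$-\MWIS}\\
\emph{Input:} A graph $G$ and weights $\wei\colon V(G)\to\mathbb{Q}_+$.\\
\emph{Task:} Among the sets $F\subseteq V(G)$ such that $G[F]$ contains no subdivision of $K_t$ and $G[F]\models\psi$, find a heaviest one, or report that there is none.
\end{quote}

\begin{theorem}\label{thm:main}
Fix an integer $t$ and an admissible sentence $\psi$. Given an $n$-vertex graph and a tree decomposition of it with independence number at most $k$ and $n^{\Oh(1)}$ nodes, one can solve $(K_t,\psi)$-\MWIS{} in time $n^{\Oh(k)}$.
\end{theorem}

Theorem~\ref{thm:old} is a special case. Indeed, the sentence $\exists X\,\forall x\,(x\in X)$, with bound $t-1$ on $X$, says that the treewidth is less than $t$. In such a graph this bound does not restrict any quantifier, and there is no subdivision of $K_{t+1}$.

Admissible sentences can also exclude fixed minors, topological minors, and induced subgraphs. They can demand regularity, $c$-connectivity, $c$-colorability, or a perfect matching. For example, Theorem~\ref{thm:main} finds a heaviest induced subgraph that is planar, bipartite, and $3$-connected, or one that is connected and cubic.

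If no decomposition is supplied, the algorithm of Dallard et al.~\cite{DFGKM} constructs one with independence number at most $8k$ in time $2^{\Oh(k^2)}n^{\Oh(k)}$.

\begin{corollary}\label{cor:nodec}
For fixed $t$ and admissible $\psi$, one can solve $(K_t,\psi)$-\MWIS{} in time $2^{\Oh(k^2)}n^{\Oh(k)}$ in graphs of tree-independence number at most $k$.
\end{corollary}

Under the Exponential Time Hypothesis (ETH), the exponent in Theorem~\ref{thm:main} is optimal already for independent sets in graphs covered by $k$ cliques~\cite[Chapter~14]{book}. The restrictions on the logic and on the solutions are needed too.

\begin{theorem}\label{thm:lower}
In each of the following cases, it is \textsf{NP}-hard to decide whether $G\models\psi$ for an $n$-vertex graph $G\in\mathcal{C}$ given with a tree decomposition of width $\Oh(\log n)$:
\begin{enumerate}[(a)]
\item $\mathcal{C}$ is the class of planar graphs and $\psi$ is a suitable \cmso{} sentence;
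\item $\mathcal{C}$ is any subgraph-closed class in which a subdivision of $K_r$ can be constructed in time polynomial in $r$, and $\psi$ is a suitable admissible sentence.
\end{enumerate}
\end{theorem}

We have $G\models\psi$ exactly when $V(G)$ is an optimum solution. So in either case an $n^{\Oh(k)}$ algorithm for solutions from $\mathcal{C}$ would put \textsf{NP} in quasipolynomial time. Case~(b) includes the $2$-degenerate graphs and some classes of bounded expansion. Up to its constructibility assumption, it shows that Theorem~\ref{thm:main} reaches every subgraph-closed class for which it can hold.

\paragraph{Techniques and earlier work.}
The proof of Theorem~\ref{thm:old} cuts a partial solution into $\Oh(k)$ pieces with boundaries of constant size. A grid cannot be cut in this way. We show instead that a partial solution with $\ell$ boundary vertices is equivalent to a graph of size $\Oh(\ell)$ in which each quantifier has its own range (Theorem~\ref{thm:linear}).

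The closest earlier result is that of Baste, Sau, and Thilikos~\cite{BST4}, who found representatives of linear size for minor containment in minor-free graphs. With the dynamic programming of~\cite{LPR}, it already handles minor-closed properties. From them we take the idea of bounding the treewidth of a smallest representative by $\Oh(\sqrt{\ell})$. Shrinking quantifier ranges inside a flat wall is a technique from the model-checking algorithms of Golovach, Stamoulis, and Thilikos~\cite{GST} and of Sau et al.~\cite{SST}. Our treatment of large clique minors uses ideas of Grohe and Marx~\cite{GM} and of Schirrmacher et al.~\cite{SSSTV}. Those model-checking algorithms need only boundaries of constant size. Our contribution is the linear dependence on $\ell$, for the whole logic and under an excluded topological minor. We obtain it from a single locality argument that serves both for flat walls and for clique minors.

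\subsection{Algorithmic consequences}

Corollary~\ref{cor:nodec} gives quasipolynomial time whenever the tree-independence number is polylogarithmic. The gain over Theorem~\ref{thm:old} is most visible when the inputs may contain large induced grids, as in the following two settings.

\paragraph{Geometric intersection graphs.}
As explained in~\cite[Section~1.1]{LPR}, a geometric representation yields, in polynomial time, a decomposition of independence number $\Oh(\sqrt n)$ for convex fat objects in the plane. For map graphs, pseudodisk graphs, and contact segment graphs the bound is $\Oh(n^{2/3})$.

\begin{corollary}
Fix $t$ and an admissible $\psi$. Given a geometric representation of polynomial size, one can solve $(K_t,\psi)$-\MWIS{} in time $2^{\Oh(\sqrt n\log n)}$ in the first of these classes, and in time $2^{\Oh(n^{2/3}\log n)}$ in the other three.
\end{corollary}

More generally, Munaro~\cite{Mun} constructs decompositions of strongly sublinear independence number, in subexponential time, in every hereditary class where they exist. Thus $(K_t,\psi)$-\MWIS{} has a subexponential algorithm in each such class.

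\paragraph{Parameterization by treewidth.}
The same proof gives a meta-theorem with slightly superexponential dependence on the treewidth of the input.

\begin{theorem}\label{thm:tw}
For fixed $t$ and admissible $\psi$, one can solve $(K_t,\psi)$-\MWIS{} in time $2^{\Oh(\tw\log\tw)}n$ in $n$-vertex graphs of treewidth $\tw\ge2$.
\end{theorem}

In particular, for every finite family $\mathcal{F}$, a lightest set meeting all subdivisions of members of $\mathcal{F}$ can be found within this time. Baste et al.~\cite{BST1} proved this when $\mathcal{F}$ contains a subcubic planar graph, and gave a double-exponential bound in general. For many families $\mathcal{F}$ the bound of Theorem~\ref{thm:tw} is optimal under ETH~\cite{BST3}.

\section{Basic notation and tools}

Graphs are finite and simple, and $[p]=\{1,\dots,p\}$. The \emph{size} of $H$ is $\|H\|=|V(H)|+|E(H)|$. Operations on weights have unit cost. We assume $t\ge2$, as the problem is trivial otherwise.

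A \emph{separation} of $H$ is a pair $(A_1,A_2)$ with union $V(H)$ and no edge between $A_1\setminus A_2$ and $A_2\setminus A_1$. Its \emph{order} is $|A_1\cap A_2|$. The graph is \emph{$(f,c)$-unbreakable} if $\min(|A_1|,|A_2|)\le f$ for every separation of order at most $c$. A \emph{linkage} is a set of vertex-disjoint paths, where one-vertex paths are allowed. Two linkages are \emph{equivalent} if they join the same pairs.

By a theorem of Mader~\cite{Mad}, there is a constant $\delta=\delta(t)$ such that a graph $H$ with no subdivision of $K_t$ has at most $\delta|V(H)|$ edges. Such a graph is therefore $(2\delta+1)$-colorable.

\subsection{Tree decompositions and tree-independence}

We use the standard definitions of tree decompositions and treewidth~\cite{book}. The \emph{independence number} of a decomposition is the maximum size of an independent subset of a bag. Its minimum over all decompositions is the tree-independence number. In polynomial time, a decomposition can be made \emph{nice}, with every new bag contained in an old one. A nice decomposition has empty bags at the root and the leaves, and each non-leaf node is an introduce, forget, or join node.

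For every $B\subseteq V(H)$, there is a separation $(A_1,A_2)$ of order at most $\tw(H)+1$ with $|B\setminus A_i|\le\frac23|B|$ for $i=1,2$; see~\cite[Chapter~7]{book}.

\subsection{Minors and linkages}

A \emph{model} of $M$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $M$, so that adjacent vertices get adjacent sets. It is \emph{$X$-rooted} if every branch set meets $X$. Given a model of a clique, we say that a separation $(A_1,A_2)$ \emph{cuts off} $T$ if $T\subseteq A_1$ and some branch set lies in $A_2\setminus A_1$.

\begin{theorem}[Robertson and Seymour~\cite{RS13}; see also~\cite{EW}]\label{thm:clique}
Fix a model of $K_h$ in $G$ and a set $S\subseteq V(G)$ with $h\ge2|S|$. If no separation of order less than $|S|$ cuts off $S$, then $K_{|S|}$ has an $S$-rooted model in $G$.
\end{theorem}

\begin{corollary}\label{cor:clique}
Fix a model of $K_h$ in $G$ and a nonempty set $T$ with $h\ge3|T|$. Let $(A_1,A_2)$ be a separation of minimum order that cuts off $T$, and let $S=A_1\cap A_2$. Then $|S|\le|T|$, and $K_{|S|}$ has an $S$-rooted model in $G[A_2]$ and a $T$-rooted model in $G$.
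\end{corollary}
\begin{proof}
The separation $(T,V(G))$ cuts off $T$, so $|S|\le|T|$. At least $2|S|$ branch sets avoid $S$, and they all lie in $A_2\setminus A_1$. By minimality, Theorem~\ref{thm:clique} applies to them in $G[A_2]$. By minimality and Menger's theorem, $G[A_1]$ contains $|S|$ disjoint paths from $T$ to $S$. Add these paths to the branch sets.
\end{proof}

An \emph{$r$-wall} is a subdivision of the hexagonal grid with $r$ horizontal and $r$ vertical paths. Repeatedly peeling off its perimeter gives nested cycles, which we call its \emph{rings}. A large wall has a unique embedding in the sphere. It contracts onto the $r\times r$ grid so that the vertices on or between the $j$th and $(j+1)$st rings land at distance $j\pm\Oh(1)$ from the border.

The \emph{torso} of a graph on a vertex set $P$ is the subgraph induced by $P$, with the neighborhood of every component outside $P$ turned into a clique. The next statement combines the linear grid theorem~\cite{DH} with the Flat Wall Theorem of Kawarabayashi, Thomas, and Wollan~\cite{KTW}. We list only the features of flatness that we need.

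\begin{theorem}[\cite{DH,KTW}]\label{thm:flat}
For every $h$ there is $z$ with the following property. If $H$ is $K_h$-minor-free and $\tw(H)\ge zr$, where $r\ge3$, then there are a set $Z$ of at most $z$ vertices, a separation $(A_1,A_2)$ of $H-Z$, and a set $P$ such that:
\begin{enumerate}[(i)]
\item $H[A_2]$ contains an $r$-wall, each horizontal path of which meets $A_1\cap A_2$;
\item $A_1\cap A_2\subseteq P\subseteq A_2$, every component of $H[A_2]-P$ has at most three neighbors in $P$, and the torso of $H[A_2]$ on $P$ can be drawn in a disc with $A_1\cap A_2$ on its boundary.
\end{enumerate}
\end{theorem}

\emph{Rails} for a sequence of nested cycles are disjoint paths from the first cycle to the last, each meeting every cycle in a path.

\begin{theorem}[Golovach, Stamoulis, and Thilikos~\cite{comb}]\label{thm:comb}
For every $s$ there is $m\ge2$ with the following property. Let $G=G_1\cup G_2$, where $G_1$ is drawn in a closed annulus and contains disjoint nested cycles $D_{-m},\dots,D_m$ with $m$ rails. Suppose that $D_{-m}$ and $D_m$ bound the annulus and together contain $V(G_1)\cap V(G_2)$. Then every linkage $L$ with at most $s$ paths and no end in $G_1$ is equivalent to a linkage in $L\cup G_1$ whose part in the closed annulus between $D_{-1}$ and $D_1$ is contained in the rails.
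\end{theorem}

\begin{lemma}[Demaine et al.~\cite{DFHT}]\label{lem:grid}
Let $U$ be a set of $a^4$ vertices of a square grid, all at distance at least $a$ from its border. Then the $a\times a$ grid has a $U$-rooted model in it.
\end{lemma}

\subsection{A normal form}

Fix an admissible sentence $\psi=\exists Y_1\dots\exists Y_m\,\varphi$. The \emph{incidence graph} $I(G)$ is obtained from $G$ by subdividing every edge once. Passing to $I(G)$ does not affect the presence of a subdivision of $K_t$. For vertices of $G$, it does not affect $\dpp$ or $\tw(G,X)$ either. We encode a choice of the sets $Y_j$ by a \emph{coloring} of $I(G)$. A color tells whether the element is a vertex or an edge of $G$, and which $Y_j$ contain it. Thus $\varphi$ becomes a sentence about colored graphs without edge variables.

Let $w\ge0$ be at least as large as every bound on a quantifier in $\varphi$. A set $X$ is \emph{thin} in $H$ if $\tw(H,X)\le w$. Sets with at most one element are thin. If $X$ is thin in $H$ and $H'$ is a subgraph of $H$, then $X\cap V(H')$ is thin in $H'$.

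A \emph{pattern} is a graph $M$ with sets $M_1,\dots,M_q\subseteq V(M)$. It \emph{occurs} in $(H,X_1,\dots,X_q)$ if $H$ contains a subdivision of $M$ in which, for each $i$, the vertices of $M_i$ lie in $X_i$.

For singleton arguments, $\dpp$ is a finite disjunction of occurrences of patterns. So is the existence of an $X_i$-rooted model of a fixed graph, because a minimal subgraph containing such a model is a subdivision of a graph of bounded size that includes the roots. Graphs of treewidth at most $w'$ are characterized by finitely many forbidden minors~\cite{RS20}. Hence $\tw(H,X_i)\le w'$ says that none of finitely many patterns occurs.

Replace vertex variables by singleton sets and move all quantifiers to the front. This turns $\varphi$ into
\begin{equation}\label{eq:nf}
Q_1X_1\ \dots\ Q_qX_q\ \theta(X_1,\dots,X_q),
\end{equation}
where the quantifiers range over thin sets. Here $\theta$ is a Boolean combination of occurrences of patterns from a finite family $\mathcal{M}$ and of tests on the following \emph{plain data}:
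\begin{itemize}
\item the colors present in each $X_i$;
\item for all $i,j$, whether $X_i\subseteq X_j$, and whether an edge joins $X_i$ to $X_j$;
\item the numbers $\min(|X_i|,2)$ and $|X_i|\bmod p$, for a fixed $p$.
\end{itemize}
We add to $\mathcal{M}$ the unmarked pattern $K_t$ and the patterns that express thinness of each $X_i$. From now on $t,w,p,q,\mathcal{M}$, and the set of colors are constants.

\subsection{Boundaried graphs and types}

An \emph{annotated graph} is a colored graph $H$ with \emph{ranges} $R_1,\dots,R_q\subseteq V(H)$. When \eqref{eq:nf} is evaluated in $H$, the variable $X_i$ runs over the thin subsets of $R_i$. Occurrences of patterns may use all of $H$. A colored graph is regarded as annotated with $R_i=V(H)$ for all $i$.

A \emph{boundaried graph} $(H,B)$ is an annotated graph with a set $B\subseteq V(H)$. A \emph{context} for it is a graph $K$ with $B\subseteq V(K)$. The other vertices of $K$ are always taken to lie outside $H$. Operations on tuples of sets are coordinatewise.

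\paragraph{Types.}
Let $\bar X=(X_1,\dots,X_q)$ be any tuple of subsets of $V(H)$. Its type $\tp_q(\bar X)$ has two parts.
\begin{itemize}
\item The \emph{plain part} consists of the sets $X_i\cap B$ and the plain data, with $|X_i\setminus B|$ in place of $|X_i|$.
\item The \emph{pattern part} is the set of triples $(K,\bar Y,M)$ such that $K$ is a context, $\bar Y$ is a $q$-tuple of subsets of $V(K)$, and $M\in\mathcal{M}$ occurs in $(H\cup K,\bar X\cup\bar Y)$.
\end{itemize}
For $i=q,\dots,1$, define
\[
\tp_{i-1}(X_1,\dots,X_{i-1})=\{\tp_i(X_1,\dots,X_i): X_i\subseteq R_i\text{ is thin in }H\}.
\]
We write $(H,B)\equiv(H',B)$ if the two graphs have the same $\tp_0$ and their colors and ranges agree on $B$.

The empty set is always a legal choice, so these sets of types are nonempty. Consequently $\tp_i(X_1,\dots,X_i)$ determines $X_j\cap B$ and the thinness of $X_j$ for each $j\le i$. Equivalent graphs agree on \eqref{eq:nf} and on containing a subdivision of $K_t$.

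\begin{lemma}\label{lem:glue}
Let $(H,B)\equiv(H',B)$, and let $K$ be an annotated context whose colors and ranges agree with theirs on $B$. Then $(H\cup K,B')\equiv(H'\cup K,B')$ for every $B'\subseteq V(K)$.
\end{lemma}
\begin{proof}
We prove the following by downward induction on $i$. If $\bar X$ in $H$ and $\bar X'$ in $H'$ have the same $\tp_i$, and $\bar Y$ is a tuple of subsets of $V(K)\setminus B$, then $\bar X\cup\bar Y$ and $\bar X'\cup\bar Y$ have the same $\tp_i$ in the two unions.

For $i=q$, the plain parts clearly agree. The pattern parts agree because the union of $K$ with a context for $B'$ is a context for $B$.

For $i<q$, let $X$ be a legal choice of the next set in $H\cup K$. Then $X\cap V(H)$ is legal in $H$, so some legal $X'$ in $H'$ gives the same $\tp_{i+1}$. By induction, $X'\cup(X\setminus V(H))$ gives the same $\tp_{i+1}$ in $H'\cup K$ as $X$ does in $H\cup K$. In particular it is thin, and hence legal. The other direction is symmetric.
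\end{proof}

\begin{lemma}\label{lem:finite}
For each $B$, the relation $\equiv$ has finitely many classes. For $\ell\ge2$, equivalence of two boundaried graphs of size $\Oh(\ell)$ can be decided in time $\ell^{\Oh(\ell)}$.
\end{lemma}
\begin{proof}
Suppose that $M$ occurs in $(H\cup K,\bar X\cup\bar Y)$ but not in $(H'\cup K,\bar X'\cup\bar Y)$, and fix an occurrence. Delete the edges of $K$ and the vertices of $K-B$ that it does not use. Then shorten, to length at most two, each maximal path of $K$ whose inner vertices are neither branch vertices nor in $B$. Remove those inner vertices from $\bar Y$.

The first occurrence survives, no occurrence appears for $H'$, and the new context has size $\Oh(|B|+1)$. Thus the pattern part is determined by contexts of this size, which gives finiteness.

For the algorithm, there are $\ell^{\Oh(\ell)}$ such contexts and $2^{\Oh(\ell)}$ tuples $\bar X,\bar Y$. Each occurrence can be tested in time $2^{\Oh(\ell)}$ by trying all subgraphs. We then compare types for $i=q,\dots,0$ using the definition.
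\end{proof}

\section{Small representatives}

A boundaried graph is \emph{reduced} if it has minimum size in its equivalence class. This section proves the following bound.

\begin{theorem}\label{thm:linear}
If $(H,B)$ is reduced and contains no subdivision of $K_t$, then $\|H\|=\Oh(|B|+1)$.
\end{theorem}

Let $g(\ell)$ be the largest size of a reduced graph with at most $\ell$ boundary vertices. It is finite by Lemma~\ref{lem:finite}. The \emph{pieces} of a separation $(A_1,A_2)$ of $(H,B)$ are the graphs $H[A_i]$ with boundaries $(B\cap A_i)\cup(A_1\cap A_2)$, for $i=1,2$.

\begin{lemma}\label{lem:pieces}
The pieces of a separation of a reduced graph are reduced.
\end{lemma}
\begin{proof}
Let $K$ have vertex set $A_2\cup B$ and all edges of $H$ outside $H[A_1]$. By Lemma~\ref{lem:glue}, a smaller graph equivalent to the first piece, united with $K$, would be a smaller graph equivalent to $(H,B)$. The second piece is symmetric.
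\end{proof}

\subsection{Layerings}

We first describe a structure that cannot appear in a reduced graph. A \emph{layering} of $(H,B)$ of \emph{depth} $N$ consists of a set $Z\subseteq V(H)$ of \emph{apices} and a \emph{height} function $\lambda\colon V(H)\to\{0,\dots,N+1\}$. We require that $\lambda=0$ on $B\cup Z$, and that $|\lambda(u)-\lambda(v)|\le1$ for every edge $uv$ of $H-Z$.

The \emph{layers} are the sets $\lambda^{-1}(i)$ for $i\in[N]$. For a set of integers $J$, put $V_J=\lambda^{-1}(J)$. For an interval $J=[a,b]$, put $J^{+d}=[a-d,b+d]$.

Let $\Phi$ be a function, with arbitrary values, on tuples of subsets of $V(H)$. We call it \emph{$d$-local} if the following holds for every interval $J$ with $J^{+d}\subseteq[N]$. The tuples of subsets of $V_J$ can be divided into at most $d$ classes, called \emph{$J$-classes}, so that
\[
\Phi(\bar X\cup\bar Y)=\Phi(\bar X'\cup\bar Y)
\]
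whenever $\bar X,\bar X'$ are in the same class and $\bar Y$ avoids $V_{J^{+d}}$. Informally, only a bounded amount of information crosses a gap of $d$ layers.

A $d$-local function is $d'$-local for all $d'\ge d$. A function of the values of two $d$-local functions is $d^2$-local. The next lemma deals with quantification.

\begin{lemma}\label{lem:quant}
Let $\Phi(\bar X,\bar A)$ be $d$-local. Let $\mathcal{A}$ be a family of tuples, each meeting at most $d$ layers, such that the value $\Phi(\bar X,\bar A)$ determines whether $\bar A\in\mathcal{A}$. Put $\Psi(\bar X)=\{\Phi(\bar X,\bar A):\bar A\in\mathcal{A}\}$.
\begin{enumerate}[(a)]
\item The function $\Psi$ is $2^{d(d+1)}$-local.
\item For every $a$ there is $b$, depending only on $a$ and $d$, such that each interval $I\subseteq[N]$ of length $b$ has a subinterval $I'$ of length $a$ with this property: if $\bar X$ avoids $V_I$, then every value in $\Psi(\bar X)$ is attained by some $\bar A\in\mathcal{A}$ that avoids $V_{I'}$.
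\end{enumerate}
\end{lemma}
\begin{proof}
Let $J$ be an interval, put $J_j=J^{+jd}$, and assume $J_{d+1}\subseteq[N]$. The sets $J_{j+1}\setminus J_j$ for $0\le j\le d$ are disjoint. So for each $\bar A\in\mathcal{A}$ there is $j\le d$ such that
\[
\bar A=\bar A^{\inn}\cup\bar A^{\out},\qquad \bar A^{\inn}\text{ lies in }V_{J_j},\qquad \bar A^{\out}\text{ avoids }V_{J_{j+1}}.
\]

(a) Classify a tuple $\bar X$ in $V_J$ by recording, for each $j\le d$, the set of $J_j$-classes of the tuples $(\bar X,\bar C)$ with $\bar C$ in $V_{J_j}$. There are at most $2^{d(d+1)}$ records. Suppose that $\bar X,\bar X'$ have the same record and $\bar Y$ avoids $V_{J_{d+1}}$. Given $\bar A\in\mathcal{A}$, split it as above. Choose $\bar C$ so that $(\bar X',\bar C)$ is in the $J_j$-class of $(\bar X,\bar A^{\inn})$. Then
\[
\Phi(\bar X'\cup\bar Y,\bar C\cup\bar A^{\out})=\Phi(\bar X\cup\bar Y,\bar A),
\]
so in particular $\bar C\cup\bar A^{\out}\in\mathcal{A}$. By symmetry, $\Psi(\bar X\cup\bar Y)=\Psi(\bar X'\cup\bar Y)$.

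(b) Choose $J$ with $J_{d+1}=I$. For each $j\le d$, consider the $J_j$-classes that contain a tuple $(\bar\emptyset,\bar C)$ meeting at most $d$ layers, and fix one such tuple in each class. The fixed tuples meet at most $d^2(d+1)$ layers in total. For large $b$, they therefore all avoid $V_{I'}$ for some interval $I'\subseteq J$ of length $a$.

Given $\bar A\in\mathcal{A}$, replace $\bar A^{\inn}$ by the fixed tuple $\bar C$ from its class. The result avoids $V_{I'}$. If $\bar X$ avoids $V_I$, the value of $\Phi$ is unchanged.
\end{proof}

Fix an integer $s$. A \emph{selection} is a tuple $\bar a=(a_1,\dots,a_s)$ of subsets of $V(H)$, each with at most one element. We identify a nonempty entry with its vertex. A \emph{request} consists of a context $K$ and at most $s$ pairs. Each member of a pair is a vertex of $K$ or an index $j$, which stands for $a_j$. Let $\Lambda_H(\bar a)$ be the set of requests whose pairs can be joined by a linkage in $(H\cup K)-Z$. A request that refers to an empty entry or to an apex is never in this set. If $\bar a$ is not a selection, put $\Lambda_H(\bar a)=\bot$.

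The layering is \emph{$(s,d)$-tame} if:
\begin{enumerate}[(T1)]
\item $\Lambda_H$ is $d$-local;
\item every thin set meets at most $d$ layers; and
\item for every interval $J\subseteq[N]$ of length $d$, there is an edge $e$ with both ends in $V_J$ such that $\Lambda_{H-e}(\bar a)=\Lambda_H(\bar a)$ for all $\bar a$ avoiding $V_J$.
\end{enumerate}
To verify (T1), it suffices to classify selections, keeping apart those with different sets of empty entries. All other tuples form one more class.

\begin{lemma}\label{lem:tame}
For every $z$ there is $s$ such that, for every $d$, there is $N$ with the following property. No reduced graph has an $(s,d)$-tame layering of depth $N$ with at most $z$ apices.
\end{lemma}
\begin{proof}
Let $(H,B)$ have such a layering. We will find an equivalent graph with one edge fewer. In this proof, \emph{local} means $d'$-local for some $d'$ that depends on $z$ and $d$, but not on $N$, on $H$, or on the ranges.

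\emph{Describing occurrences.}
Let $D$ be a subdivision of a pattern of $\mathcal{M}$ in $H\cup K$. Let $U_0$ consist of the branch vertices of $D$ and the apices in $D$, and let $U=N_D[U_0]$. Choose $s$, in terms of $z$ and $\mathcal{M}$, so that always $|U|\le s$. Deleting from $D$ the apices and all edges incident with $U_0$ leaves a linkage in $(H\cup K)-Z$. Its set of ends is $U\setminus Z$.

For a selection $\bar a$, let $\Theta_H(\bar X,\bar a)$ record:
\begin{itemize}
\item the set $\Lambda_H(\bar a)$;
\item which entries are empty, equal, or adjacent in $H$;
\item which entries belong to which $X_i$; and
\item which entries equal which vertices of $B\cup Z$.
\end{itemize}
For other tuples $\bar a$, its value is $\bot$. Let $H'$ be $H$, or $H$ with one edge deleted. We have:
\begin{enumerate}
\item[$(*)$] If every value of $\Theta_H(\bar X,\cdot)$ is a value of $\Theta_{H'}(\bar X',\cdot)$, then the pattern part of $\bar X$ in $H$ is contained in that of $\bar X'$ in $H'$.
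\end{enumerate}
Indeed, given an occurrence $D$, let $\bar a$ list $U\cap V(H)$, and take $\bar a'$ with the same value. Map $\bar a$ to $\bar a'$ and keep the vertices of $K$ fixed. This map is injective on $U$, fixes the apices, and preserves memberships and the deleted edges. As $\Lambda_H(\bar a)=\Lambda_{H'}(\bar a')$, there is a linkage that completes these edges to an occurrence.

\emph{Types are local.}
For $J^{+1}\subseteq[N]$, an edge from $V_J$ to the complement of $V_{J^{+1}}$ ends in $Z$. So the plain part of $\tp_q$ is local: classify a tuple in $V_J$ by its plain part and by the neighborhoods of its entries in $Z$. For the same reason, and by (T1), $\Theta_H$ is local.

A selection meets at most $s$ layers. By Lemma~\ref{lem:quant}(a), the set of values of $\Theta_H(\bar X,\cdot)$ is a local function of $\bar X$. By $(*)$, this set determines the pattern part. Hence $\tp_q$ is local, and so is the property of being thin. The property of being contained in $R_i$ is local too.

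Let $\Phi_i(X_1,\dots,X_i)$ consist of $\tp_i(X_1,\dots,X_i)$ and a bit telling whether $X_i$ is a thin subset of $R_i$. By (T2) and Lemma~\ref{lem:quant}(a), downward induction shows that every $\Phi_i$ is local.

\emph{Shrinking the ranges.}
We construct intervals $[N]=I_0\supseteq I_1\supseteq\dots\supseteq I_{q+1}$ by $q+1$ applications of Lemma~\ref{lem:quant}(b). Choose $N$ so that the last interval has length $d$.

For $i=1,\dots,q$, suppose that $R_1,\dots,R_{i-1}$ already avoid $V_{I_{i-1}}$. Apply the lemma to $\Phi_i$, with $\mathcal{A}$ the family of thin subsets of $R_i$, to obtain $I_i$. Replace $R_i$ by $R_i\setminus V_{I_i}$. This does not change $\tp_{i-1}$ on any tuple within the ranges, so it does not change $\tp_0$. It does not affect $B$ either. At the end, all ranges avoid $V_{I_q}$.

\emph{Deleting an edge.}
Apply Lemma~\ref{lem:quant}(b) to $\Theta_H$ and the family of selections to obtain $I_{q+1}$. Let $e$ be the edge given by (T3) for $I_{q+1}$.

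Let $\bar X$ lie within the ranges. Every value of $\Theta_H(\bar X,\cdot)$ on a selection is attained by a selection avoiding $V_{I_{q+1}}$. For that selection, deleting $e$ does not change the value. By $(*)$, the pattern part of $\bar X$ does not shrink when $e$ is deleted, and clearly it cannot grow. The plain part is also unchanged, because the ends of $e$ lie in no range. In particular, the same subsets of the ranges are thin in $H$ and in $H-e$. Thus $(H-e,B)\equiv(H,B)$.
\end{proof}

\subsection{Graphs excluding a minor}

\begin{lemma}\label{lem:sqrt}
For every $h$ there is $C$ such that every reduced $K_h$-minor-free graph $(H,B)$ satisfies $\tw(H)\le C\sqrt{|B|+1}$.
\end{lemma}
\begin{proof}
Take $z$ from Theorem~\ref{thm:flat}, then $s$ from Lemma~\ref{lem:tame}, and then $m$ from Theorem~\ref{thm:comb}. Suppose that the bound fails. For any constant $N$, if $C$ is large enough, we construct an $(s,d)$-tame layering of depth $N$ with at most $z$ apices. The value of $d$ will depend only on $s,m,w$. This contradicts Lemma~\ref{lem:tame}.

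\emph{A plane quotient.}
Apply Theorem~\ref{thm:flat} with $r=\lfloor\tw(H)/z\rfloor$, and choose $P$ inclusion-minimal subject to (ii). No triangle of the torso encloses a vertex, since the enclosed vertices could be removed from $P$.

Define \emph{fibers} as follows. Each vertex of $P$ is a fiber. The components of $H[A_2]-P$ with the same neighborhood in $P$ together form a fiber. Let $\Gamma$ be obtained from $H[A_2]$ by identifying each fiber to one vertex, and let $\pi\colon A_2\to V(\Gamma)$ be the projection. Then $\Gamma$ can be drawn in the disc, with $A_1\cap A_2$ on the boundary. Indeed, a new vertex can be placed inside the triangle on its neighbors, beside the edge between them, or beside its only neighbor. Every edge of $\Gamma$ has an end in $P$. Choosing one component from each fiber gives a model of $\Gamma$ in $H$.

Consider the unions of a horizontal and a vertical path of the wall from (i). Their intersections with $P$ are nonempty, connected, and pairwise touching in the torso. They form a bramble of order at least $r$, so the torso has treewidth at least $r-1$. A tree decomposition of $\Gamma$ gives one of the torso when each new vertex is replaced by its at most three neighbors. Hence $\tw(\Gamma)\ge r/3-1$, and the planar graph $\Gamma$ contains an $\Omega(r)$-wall~\cite{DH}.

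\emph{The layering.}
For large $C$, this wall contains $|B|+2$ disjoint subwalls of any prescribed constant height. On the sphere, their perimeters bound disjoint discs containing them. The exterior of the original disc meets at most one of these discs, and so does each vertex of $\pi(B\cap A_2)$. So there is a subwall $W$ whose open disc avoids the exterior, $A_1\cap A_2$, and $\pi(B\cap A_2)$.

Discard enough outer rings of $W$ that the remaining part contracts to grid vertices at distance at least $w+2$ from the border. Let $C_1,\dots,C_{N+1}$ be the next rings. If $W$ is high enough, its middle horizontal paths provide $m$ rails for them.

If $\pi(v)$ is in the component of $\Gamma$ containing $W$, let $\lambda(v)$ be the number of closed discs bounded by $C_1,\dots,C_{N+1}$ that contain $\pi(v)$. Give height $0$ to all other vertices of $H$. By planarity, this is a layering with apex set $Z$.

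\emph{Rerouting.}
Let $[i-m-1,i+m+1]\subseteq[N]$. Each rail has exactly one edge between heights $i-1$ and $i$. Choose an end in $P$ of each such edge, and let $\Sigma_i$ be the set of chosen ends. Thus $|\Sigma_i|\le m$. Let $e_i$ be an edge of $H$ that projects to an edge of $C_i$ lying on no rail.

Let $K$ be a context. Let $L$ be a linkage in $(H\cup K)-Z$ with at most $s$ paths and no end in $V_{[i-m,i+m]}$. We claim that $L$ has an equivalent linkage $L'$ such that:
\begin{itemize}
\item each edge of $L'$ outside $L$ has both ends in $V_{[i-m-1,i+m+1]}$;
\item each edge of $L'$ between heights $i-1$ and $i$ meets $\Sigma_i$; and
\item $L'$ avoids $e_i$.
\end{itemize}

To prove this, identify to a single vertex each fiber whose image lies in the closed annulus between $C_{i-m}$ and $C_{i+m}$. These fibers avoid $B$ and $A_1$, so the resulting graph has the form required by Theorem~\ref{thm:comb}. Each of these fibers outside $P$ has at most three neighbors and contains no end of $L$. It therefore meets at most one path of $L$. Hence the image of $L$ contains an equivalent linkage.

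Apply Theorem~\ref{thm:comb} to this linkage. Then replace each identified vertex that it visits by a path through one component of its fiber. This is possible because all those components have the same neighborhood. The first property follows, as every new edge has an end in a fiber of the annulus. The other two follow because the projection of $L'$ uses only rails between $C_{i-1}$ and $C_{i+1}$. This proves the claim.

\emph{Tameness.}
For (T3), take $e=e_i$ with $i$ in the middle of $J$.

For (T1), let $J=[a,b]$ with $J^{+(2m+3)}\subseteq[N]$. Put
\[
i=a-m-2,\qquad i'=b+m+2,\qquad \Sigma=\Sigma_i\cup\Sigma_{i'}.
\]
Consider a selection $\bar a^{\inn}\cup\bar a^{\out}$, where $\bar a^{\inn}$ lies in $V_J$ and $\bar a^{\out}$ avoids $V_{J^{+(2m+3)}}$. We can reroute first at $i$ and then at $i'$, and the second rerouting does not spoil the first. So no request is affected if we delete all edges of $H-Z$ that leave $V_{[i,i'-1]}$ and miss $\Sigma$.

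After this deletion, the graph $H^{\inn}=H[V_{[i,i'-1]}\cup\Sigma]$ is attached to the rest only through $\Sigma$. Classify $\bar a^{\inn}$ by the equalities between its entries and by the linkages of $H^{\inn}$ with ends in $\bar a^{\inn}\cup\Sigma$. For each such linkage, record only which ends are paired and which vertices of $\Sigma$ are used. Linkages with the same record can be exchanged in any solution to a request. The number of classes is bounded in terms of $s$ and $m$, which proves (T1).

For (T2), suppose that $X$ meets sufficiently many layers, in terms of $w$. Choose $(w+2)^4$ of its vertices with heights in $[N]$ that pairwise differ by a large absolute constant. For a chosen $x$ of height $i$, there is a path in $\Gamma$ from $\pi(x)$ to $W$ within the closed annulus between $C_i$ and $C_{i+1}$. Stop it at its first vertex in $W$. These paths are disjoint, and their ends contract to distinct grid vertices far from the border. By Lemma~\ref{lem:grid}, the $(w+2)\times(w+2)$ grid has a model in $\Gamma$ rooted at the images of the chosen vertices. Lift it to $H$, taking from each fiber a component that meets $X$ whenever there is one. This gives $\tw(H,X)>w$.
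\end{proof}

\begin{lemma}\label{lem:minorfree}
For fixed $h$, every reduced $K_h$-minor-free graph $(H,B)$ has size $\Oh(|B|+1)$.
\end{lemma}
\begin{proof}
For real $\ell\ge1$, let $g_h(\ell)$ be the largest size of such a graph with $|B|\le\ell$. It is finite. By Lemma~\ref{lem:sqrt}, there is a constant $\gamma$ such that the graph has a separation of order at most $\gamma\sqrt\ell$ with $|B\setminus A_i|\le\frac23\ell$ for $i=1,2$. Its pieces are reduced by Lemma~\ref{lem:pieces}. So for some $\beta\in[\frac13,\frac23]$,
\[
g_h(\ell)\le g_h(\beta\ell+\gamma\sqrt\ell)+g_h((1-\beta)\ell+\gamma\sqrt\ell).
\]

Take a large $\ell_0$, and then $a$ so that $g_h(\ell)\le a(\ell-6\gamma\sqrt\ell)$ on $[\ell_0/3,\ell_0]$. For $\ell>\ell_0$, both arguments on the right lie in $[\ell/3,3\ell/4]$. Since $\sqrt\beta+\sqrt{1-\beta}\ge\frac43$, induction gives
\[
g_h(\ell)\le a(\ell+2\gamma\sqrt\ell-8\gamma\sqrt\ell)=a(\ell-6\gamma\sqrt\ell).\qedhere
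\]
\end{proof}

\subsection{Unbreakable graphs with a large clique minor}

Let $s$ now be the constant of Lemma~\ref{lem:tame} for $z=t$, and put $c=t^2+2s+w+2$.

\begin{lemma}\label{lem:unbreakable}
Fix $f\ge c$. Let $(H,B)$ be reduced and $(f,c)$-unbreakable. If $H$ has a $K_{7f}$ minor and no subdivision of $K_t$, then $\|H\|=\Oh(|B|+1)$.
\end{lemma}
\begin{proof}
Fix a model of $K_{7f}$. If some branch set lies in $A_2\setminus A_1$ for a separation $(A_1,A_2)$, then every branch set meets $A_2$, so $|A_2|>f$. Hence:
\begin{enumerate}
\item[$(\dagger)$] If a separation $(A_1,A_2)$ of $H$ has order at most $c$ and some branch set lies in $A_2\setminus A_1$, then $|A_1|\le f$.
\end{enumerate}

\emph{Thin sets are small.}
By $(\dagger)$, a set of $f+1$ vertices is not cut off by any separation of order at most $c$. By Corollary~\ref{cor:clique}, it roots a model of $K_{w+2}$. So thin sets have at most $f$ vertices, and (T2) will hold in any layering.

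\emph{Few vertices have large degree.}
Suppose that $Z_0$ is a set of $t$ vertices of degree at least $f$. Replace each by $t-1$ copies with the same neighbors in $H-Z_0$, and let $T$ be the set of copies. Keep the branch sets that avoid $Z_0$.

Suppose that a separation of order less than $|T|$ cuts off $T$. Then some copy of some $v\in Z_0$ lies outside the separator, so all its neighbors lie in the first side. Deleting $T$ and adding $Z_0$ to both sides gives a separation of $H$ of order at most $t^2$ whose first side contains $N_H[v]$. This contradicts $(\dagger)$.

By Theorem~\ref{thm:clique}, $T$ therefore roots a model of $K_{|T|}$. Hence any pairing of the copies can be realized by disjoint paths. Choose a pairing with one pair for every two vertices of $Z_0$, and identify the copies again. We obtain a subdivision of $K_t$, a contradiction. Thus the set $Z$ of vertices of degree at least $f$ has fewer than $t$ elements.

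\emph{Distant vertices behave like a clique.}
All distances below are measured in $H-Z$. Given a selection $\bar a$, let $Q(\bar a)$ be the set of vertices of $H-Z$ at distance more than $f$ from $(B\cup\bar a)\setminus Z$. Let $H'$ be $H$ or $H-e$ for an edge $e$, let $K$ be a context, and put $G'=(H'\cup K)-Z$. We claim that turning $Q(\bar a)$ into a clique in $G'$ does not change the answer to any request with context $K$.

Let $T$ be the set of ends in the request. We may assume that $T$ is a nonempty subset of $V(G')$, and we have $|T|\le2s$. Keep the branch sets that avoid $Z$ and, if $e$ was deleted, one fixed end of $e$. Apply Corollary~\ref{cor:clique} to $T$ in $G'$, obtaining $(A_1,A_2)$ and $S$. Restrict this separation to $H'-Z$, and add $Z$ and that end of $e$ to both sides. By $(\dagger)$, we get $|A_1\cap V(H)|\le f$.

A path in $G'[A_1]$ from $T$ to a vertex of $H$ ends with a subpath of $H[A_1\cap V(H)]$ that starts in $B\cup\bar a$. So no such path reaches $Q(\bar a)$. Now take a linkage in the graph with the added clique. From either end, each of its paths stays in $G'[A_1]$ until it first meets $S$. For each path that meets $S$, keep these two end segments and join them through the corresponding branch sets of the $S$-rooted clique model in $G'[A_2]$. This gives an equivalent linkage in $G'$ and proves the claim.

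\emph{The layering.}
For $v\notin Z$, let $\lambda(v)$ be the minimum of $N+1$ and the distance from $v$ to $B\setminus Z$. Put $\lambda=0$ on $Z$. Suppose that some vertex is at distance exactly $N+1$ from $B\setminus Z$. We show that the layering is $(s,d)$-tame for some $d$ independent of $N$.

For (T3), let $J$ have length at least $2f+4$, and take an edge $e$ between two consecutive layers in its middle. If $\bar a$ avoids $V_J$, both ends of $e$ are in $Q(\bar a)$. So $H$ and $H-e$ become the same graph when the clique is added, and the claim applies.

For (T1), classify a selection $\bar a^{\inn}$ in $V_J$ by the isomorphism type of the subgraph induced by the ball of radius $f+1$ around it, with the entries marked. As $H-Z$ has maximum degree below $f$, the number of classes is bounded. Let $\bar a^{\out}$ avoid $V_{J^{+(2f+3)}}$, where $J^{+(2f+3)}\subseteq[N]$. Then this ball is disjoint from the ball $O$ of radius $f+1$ around $(B\cup\bar a^{\out})\setminus Z$.

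For two selections in the same class, the corresponding graphs with the added clique are isomorphic. Indeed, take the identity on $O$ and on the context, the given isomorphism between the two balls, and any bijection between the remaining vertices. Those remaining vertices lie in the clique and have no neighbors outside it. By the claim, (T1) holds.

Now take $N$ from Lemma~\ref{lem:tame}. Since $H$ is reduced, no vertex is at distance exactly $N+1$ from $B\setminus Z$. So the components of $H-Z$ that meet $B$ contain at most $|B|f^{N+1}$ vertices. The other components, together with $Z$, form a piece with boundary $Z$, which has size at most $g(t)$. Thus $|V(H)|=\Oh(|B|+1)$, and Mader's theorem bounds the number of edges.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:linear}}

Put $f=\max(c,g(3c))$ and $\ell=|B|$. If $\ell\le2c$, then $\|H\|\le f$. For $\ell>2c$, we prove by induction that $\|H\|\le a(\ell-2c)$, where $a$ is a sufficiently large constant.

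Suppose first that some separation of order at most $c$ satisfies $|B\setminus A_i|>2c$ for $i=1,2$. The boundary sizes $\ell_1,\ell_2$ of its pieces satisfy $2c<\ell_i<\ell$ and $\ell_1+\ell_2\le\ell+2c$. By Lemma~\ref{lem:pieces} and induction,
\[
\|H\|\le a(\ell_1+\ell_2-4c)\le a(\ell-2c).
\]

Otherwise, every separation of order at most $c$ has a piece with at most $3c$ boundary vertices. That piece is reduced, so its size is at most $f$. Hence $H$ is $(f,c)$-unbreakable. If $H$ has a $K_{7f}$ minor, apply Lemma~\ref{lem:unbreakable}. If not, apply Lemma~\ref{lem:minorfree}. In both cases $\|H\|=\Oh(\ell)$, with a constant independent of $a$. Since $\ell\le(2c+1)(\ell-2c)$, the induction is complete.\qed

\section{The algorithm}

We now prove Theorems~\ref{thm:main} and~\ref{thm:tw}. The dynamic programming follows~\cite{LPR}, with reduced graphs in place of signatures. None of the arguments in the previous section needs to be implemented: reduced graphs are small enough to be found by exhaustive search.

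Assume that the given decomposition is nice. For a node $u$, let $X_u$ be its bag, and let $D_u$ be the union of the bags in the subtree rooted at $u$. Put $\ell=(2\delta+1)k$. If $G[F]$ has no subdivision of $K_t$, then it is $(2\delta+1)$-colorable, so $F$ has at most $\ell$ vertices in each bag.

For $B\subseteq F$, let $I(F,B)$ be the incidence graph of $G[F]$ with the edges inside $B$ omitted. Its boundary is $B$, and all its ranges are full.

For every node $u$ and every $B\subseteq X_u$ with $|B|\le\ell$, we compute a table $\mathsf{F}[u,B]$. Its entries are pairs $(F,H)$, where $F\subseteq D_u$, $F\cap X_u=B$, and $H$ is a boundaried graph with boundary $B$. We maintain three properties.
\begin{enumerate}[(F1)]
\item The graphs $H$ in the table are reduced, pairwise inequivalent, and contain no subdivision of $K_t$.
\item For each entry $(F,H)$, the graph $H$ is equivalent to some coloring of $I(F,B)$.
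\item Suppose that $F^*\subseteq D_u$, $F^*\cap X_u=B$, and $G[F^*]$ has no subdivision of $K_t$. Then for each coloring of $I(F^*,B)$ there is an entry $(F,H)$ such that $H$ is equivalent to it and $\wei(F)\ge\wei(F^*)$.
\end{enumerate}
By (F1) and Theorem~\ref{thm:linear}, each $H$ has size $\Oh(\ell)$. Consequently each table has $\ell^{\Oh(\ell)}$ entries.

\subsection{Obtaining the solution}

The bag of the root is empty. Among the entries $(F,H)$ of its table in which $H$ satisfies \eqref{eq:nf}, we return one with the heaviest $F$. If there is no such entry, we report that no solution exists.

By (F1) and (F2), a returned set is a solution. Conversely, color the incidence graph of any solution according to sets $Y_j$ that witness $\psi$. By (F3), some entry of at least the same weight satisfies \eqref{eq:nf}.

\subsection{Computing the tables}

We process the nodes bottom-up. For each $(u,B)$ we first form a list of candidates. New vertices are placed in all ranges, and tables indexed by more than $\ell$ vertices are regarded as empty.

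\paragraph{Leaf node.}
The only candidate is the empty set with the empty graph.

\paragraph{Introduce node.}
Let $u'$ be the child and $v$ the introduced vertex. If $v\notin B$, take the entries of $\mathsf{F}[u',B]$. Otherwise, take each $(F,H)\in\mathsf{F}[u',B\setminus\{v\}]$ and add $v$ to $F$. Add it also to $H$ as an isolated boundary vertex, in every vertex color.

\paragraph{Forget node.}
Let $u'$ be the child and $v$ the forgotten vertex. Take the entries of $\mathsf{F}[u',B]$. In addition, take each $(F,H)\in\mathsf{F}[u',B\cup\{v\}]$. For each $v'\in N_G(v)\cap B$, add to $H$ a new vertex adjacent to $v$ and $v'$. Try all assignments of edge colors to the new vertices, and remove $v$ from the boundary.

\paragraph{Join node.}
Let $u',u''$ be the children. For all $(F',H')\in\mathsf{F}[u',B]$ and $(F'',H'')\in\mathsf{F}[u'',B]$ whose colors agree on $B$, take $(F'\cup F'',H'\cup H'')$. The two graphs are made disjoint outside $B$.

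\medskip
In every case, we discard the candidates whose graphs contain a subdivision of $K_t$. We replace each remaining graph by an equivalent reduced graph, which we find by listing boundaried graphs in order of size and using Lemma~\ref{lem:finite}. Finally, we keep one heaviest candidate from each equivalence class.

\subsection{Correctness}

Property (F1) holds by construction. The operations above are exactly those that build the colorings of $I(F,B)$ from the corresponding graphs at the children. Here we use that an introduced vertex has no neighbor in $D_u\setminus X_u$, and that at a join node no edge joins $D_{u'}\setminus X_u$ to $D_{u''}\setminus X_u$. By Lemma~\ref{lem:glue}, applied twice at a join node, these operations respect equivalence. This proves (F2).

For (F3), restrict $F^*$ and its coloring to the children, and take the entries given by (F3) there. Applying the relevant operation to them gives a candidate equivalent to the colored graph $I(F^*,B)$. Its weight is at least $\wei(F^*)$. At a join node, this follows from $\wei(F'\cup F'')=\wei(F')+\wei(F'')-\wei(B)$. Equivalence preserves the absence of a subdivision of $K_t$, so the candidate is not discarded. The entry kept from its class is as required.

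\subsection{Running time}

Each table has $\ell^{\Oh(\ell)}$ candidates, all of size $\Oh(\ell)$. Testing for a subdivision of $K_t$, or evaluating \eqref{eq:nf}, takes time $2^{\Oh(\ell)}$ by brute force. By Theorem~\ref{thm:linear}, the search for a reduced graph stops at size $\Oh(\ell)$. By Lemma~\ref{lem:finite}, it takes time $\ell^{\Oh(\ell)}$. We store each $F$ through its weight and pointers to entries at the children. Thus a table is computed in time $\ell^{\Oh(\ell)}$.

There are $n^{\Oh(k)}$ tables, and we may assume $k\le n$. This proves Theorem~\ref{thm:main}.

For Theorem~\ref{thm:tw}, compute a decomposition of width at most $2\,\tw+1$ in time $2^{\Oh(\tw)}n$~\cite{Kor}, and make it nice with $\Oh(\tw\cdot n)$ nodes. Now $\ell=\Oh(\tw)$ and each node has $2^{\Oh(\tw)}$ tables, which gives the stated bound.

\section{Lower bounds}

We prove Theorem~\ref{thm:lower} by writing the names of variables in binary. Encodings of this kind are familiar from lower bounds for monadic second-order logic; see Kreutzer and Tazari~\cite{KT}.

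Take a CNF formula with three literals per clause and $\nu$ variables, all of which occur. Name the variables by distinct strings of $b=\Oh(\log\nu)$ bits. The formula is satisfiable if and only if some set $Y$ of literal occurrences has the following property:
\begin{enumerate}
\item[$(\ddagger)$] $Y$ meets every clause, and any two of its members with opposite signs have different variable names.
\end{enumerate}
Both constructions use a constant number of vertex colors. We eliminate them by attaching $j+2$ leaves to each vertex of color $j\ge1$. The colors remain first-order definable.

\paragraph{Planar graphs.}
Take a grid with rows $0,\dots,b$ and one column per occurrence, where the columns of each clause are consecutive. The colors record the parity of the row and, in rows $1,\dots,b$, the bits of the variable name. They also mark row $0$, where they record the sign of the occurrence and its position in the clause.

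The parities distinguish horizontal from vertical edges. So \cmso{} can express that two vertices lie in the same row or in the same column, and hence that two columns carry the same name. Thus a fixed sentence expresses the existence of a set satisfying $(\ddagger)$. The graph is planar, and sweeping the columns gives a decomposition of width $\Oh(b)$. This proves~(a).

\paragraph{Classes containing subdivisions of all cliques.}
Create a vertex for each clause, each occurrence, and each of the $b$ bit positions. Join an occurrence to its clause and to the positions at which its variable name has a $1$. The colors record the roles and signs. Then $(\ddagger)$ is a first-order property of $Y$.

Let $G_0$ be this graph with the leaves attached. It has no vertex of degree two. From a subdivision of $K_{|V(G_0)|}$ in $\mathcal{C}$, we extract a subdivision $G\in\mathcal{C}$ of $G_0$. Deleting the $b$ position vertices leaves a forest, so we obtain a decomposition of $G$ of width at most $b+1$.

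The vertices of $G_0$ are those of degree different from two in $G$. Two of them, $u$ and $v$, are adjacent in $G_0$ exactly when they are adjacent in $G$, or some component of $G-\{u,v\}$ is adjacent to both and contains only vertices of degree two in $G$. The atom $\dpp(x,y,u,u,v,v)$ says that $x$ and $y$ lie in the same component of $G-\{u,v\}$. Hence $G_0$ is definable in $G$ using first-order logic and $\dpp$. The existence of a set satisfying $(\ddagger)$ is therefore expressed by a fixed admissible sentence. This proves~(b).\qed

\section{Conclusion}

The running time $n^{\Oh(k)}$ does not depend on the solution having bounded treewidth. An excluded topological minor suffices, as long as the inner set quantifiers range over sets with bounded $\tw(G,X)$. The hidden constants are very large, since they involve numbers of types and the bounds in Theorem~\ref{thm:comb}. Theorem~\ref{thm:lower} leaves open the subgraph-closed classes that contain subdivisions of all cliques, but in which these cannot be constructed in polynomial time.

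Lokshtanov et al.~\cite{LPR} asked for an analogue of their theorem for induced matching treewidth, and the same can be asked of Theorem~\ref{thm:main}. It would also be interesting to know for which admissible sentences the bound in Theorem~\ref{thm:tw} can be improved to $2^{\Oh(\tw)}n$.

\begin{thebibliography}{99}\small

\bibitem{BST1} J.~Baste, I.~Sau, and D.~M. Thilikos. Hitting minors on bounded treewidth graphs. I. General upper bounds. \emph{SIAM J. Discrete Math.}, 34, 2020.

\bibitem{BST3} J.~Baste, I.~Sau, and D.~M. Thilikos. Hitting minors on bounded treewidth graphs. III. Lower bounds. \emph{J. Comput. Syst. Sci.}, 109, 2020.

\bibitem{BST4} J.~Baste, I.~Sau, and D.~M. Thilikos. Hitting minors on bounded treewidth graphs. IV. An optimal algorithm. \emph{SIAM J. Comput.}, 52, 2023.

\bibitem{BFK} H.~L. Bodlaender, F.~V. Fomin, and T.~Korhonen. Finding sparse induced subgraphs on graphs of bounded induced matching treewidth. In \emph{SODA 2026}. arXiv:2507.07975.

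\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Inf. Comput.}, 85, 1990.

\bibitem{book} M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh. \emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DFGKM} C.~Dallard, F.~V. Fomin, P.~A. Golovach, T.~Korhonen, and M.~Milani\v{c}. Computing tree decompositions with small independence number. In \emph{ICALP 2024}. arXiv:2207.09993.

\bibitem{DMS} C.~Dallard, M.~Milani\v{c}, and K.~\v{S}torgel. Treewidth versus clique number. II. Tree-independence number. \emph{J. Comb. Theory B}, 164, 2024.

\bibitem{DFHT} E.~D. Demaine, F.~V. Fomin, M.~Hajiaghayi, and D.~M. Thilikos. Bidimensional parameters and local treewidth. \emph{SIAM J. Discrete Math.}, 18, 2004.

\bibitem{DH} E.~D. Demaine and M.~Hajiaghayi. Linearity of grid minors in treewidth with applications through bidimensionality. \emph{Combinatorica}, 28, 2008.

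\bibitem{EW} J.~Erde and D.~Wei{\ss}auer. A short derivation of the structure theorems for graphs with excluded topological minors. \emph{SIAM J. Discrete Math.}, 33, 2019.

\bibitem{comb} P.~A. Golovach, G.~Stamoulis, and D.~M. Thilikos. Combing a linkage in an annulus. \emph{SIAM J. Discrete Math.}, 37, 2023.

\bibitem{GST} P.~A. Golovach, G.~Stamoulis, and D.~M. Thilikos. Model-checking for first-order logic with disjoint paths predicates in proper minor-closed graph classes. In \emph{SODA 2023}.

\bibitem{GM} M.~Grohe and D.~Marx. Structure theorem and isomorphism test for graphs with excluded topological subgraphs. \emph{SIAM J. Comput.}, 44, 2015.

\bibitem{KTW} K.~Kawarabayashi, R.~Thomas, and P.~Wollan. A new proof of the flat wall theorem. \emph{J. Comb. Theory B}, 129, 2018.

\bibitem{Kor} T.~Korhonen. A single-exponential time 2-approximation algorithm for treewidth. In \emph{FOCS 2021}.

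\bibitem{KT} S.~Kreutzer and S.~Tazari. Lower bounds for the complexity of monadic second-order logic. In \emph{LICS 2010}. arXiv:1001.5019.

\bibitem{Lima} P.~T. Lima, M.~Milani\v{c}, P.~Mur\v{s}i\v{c}, K.~Okrasa, P.~Rz\k{a}\.zewski, and K.~\v{S}torgel. Tree decompositions meet induced matchings: Beyond Max Weight Independent Set. In \emph{ESA 2024}.

\bibitem{LPR} D.~Lokshtanov, M.~Pilipczuk, and P.~Rz\k{a}\.zewski. Finding large sparse induced subgraphs in graphs of small (but not very small) tree-independence number. arXiv:2601.15861, 2026.

\bibitem{Mad} W.~Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. \emph{Math. Ann.}, 174, 1967.

\bibitem{Mun} A.~Munaro. Clique-dependent strongly sublinear treewidth and strongly sublinear tree-independence number. arXiv:2609.24684, 2026.

\bibitem{NR} A.~Nikabadi and P.~Rz\k{a}\.zewski. Induced packing treewidth IV. Finding sparse induced subgraphs. arXiv:2612.26707, 2026.

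\bibitem{RS13} N.~Robertson and P.~D. Seymour. Graph minors. XIII. The disjoint paths problem. \emph{J. Comb. Theory B}, 63, 1995.

\bibitem{RS20} N.~Robertson and P.~D. Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Comb. Theory B}, 92, 2004.

\bibitem{SST} I.~Sau, G.~Stamoulis, and D.~M. Thilikos. Parameterizing the quantification of CMSO: model checking on minor-closed graph classes. In \emph{SODA 2025}.

\bibitem{SSSTV} N.~Schirrmacher, S.~Siebertz, G.~Stamoulis, D.~M. Thilikos, and A.~Vigny. Model checking disjoint-paths logic on topological-minor-free graph classes. In \emph{LICS 2024}.

\bibitem{Yol} N.~Yolov. Minor-matching hypertree width. In \emph{SODA 2018}.

\end{thebibliography}
\end{document}
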